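# A short proof of Ax–Schanuel for the *j*-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Ax–Schanuel theorem with derivatives for the modular function, due to Pila and Tsimerman. Following Blázquez-Sanz, Casale, Freitag and Nagloo, we bound the transcendence degree from below using a Lie subalgebra of $\mathfrak{sl}_2^n$. We then show that this subalgebra is all of $\mathfrak{sl}_2^n$ by applying the residue theorem to one explicit function built from the discriminant $\Delta$. The proof uses no o-minimality, differential Galois theory, model theory or Hodge theory.

## 1. Introduction

### The theorem

Put
$$R(y)=\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}.$$
The modular function $j:\mathbb H\to\mathbb C$ and its derivatives satisfy the classical equation
$$\frac{y'''}{y'}-\frac32\Big(\frac{y''}{y'}\Big)^2+R(y)\,y'^2=0. \tag{1}$$
Let $\Phi_N$, for $N\ge1$, be the modular polynomials. In the following statement the primes are only labels.

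**Theorem** (Pila–Tsimerman [PT, Theorem 1.3]). *Let $K$ be a field of characteristic $0$ with derivations $D_1,\dots,D_m$ and constant field $C=\bigcap_\nu\ker D_\nu$. For $1\le k\le n$, let $z_k,y_k,y_k',y_k'',y_k'''\in K$ with $y_k\notin C$. Suppose that $(y_k,y_k',y_k'',y_k''')$ satisfies (1) and that, for all $\nu$,*
$$D_\nu y_k=y_k'D_\nu z_k,\qquad D_\nu y_k'=y_k''D_\nu z_k,\qquad D_\nu y_k''=y_k'''D_\nu z_k .$$
*If $\Phi_N(y_k,y_l)\ne0$ for all $N$ and all $k\ne l$, then*
$$\operatorname{trdeg}_C C(z_k,y_k,y_k',y_k'':1\le k\le n)\ \ge\ 3n+\operatorname{rank}(D_\nu z_k).$$

The proof occupies §§2–4. The geometric forms [PT, Theorems 1.1 and 1.2] are deduced in §5.

### Previous proofs

There are two established routes; see the introduction of [BNS] for a recent account.

The original proof [PT] is o-minimal. It uses Pila–Wilkie counting, Hwang–To volume estimates, the Peterzil–Starchenko Chow theorem, the André–Deligne monodromy theorem [An, De], Ax–Lindemann with derivatives [Pi], and Seidenberg's embedding theorem. Mok, Pila and Tsimerman [MPT] extended this route to Shimura varieties.

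The simplest earlier route that I know is due to Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN]. Their Theorem A concerns flat principal connections with sparse Galois group. It says that an atypical intersection with a leaf projects into a subvariety over which the differential Galois group drops. To obtain the modular theorem, one must still identify those subvarieties. This has been done in two ways:

* In [BCFN, §§5–7] it is done through a theorem on products of geometric structures and a model-theoretic analysis of strong minimality and geometric triviality.
* Chiu [Ch] and Bakker–Tsimerman [BT] identify the Galois group with the algebraic monodromy group and apply the André–Deligne theorem.

These works prove far more general results than the one treated here.

### What is new

The contribution is the proof. Its first step, Lemma 2, is the key observation of [BCFN] that the connection form takes values in a constant Lie subalgebra. I prove it directly in the given differential field, in the manner of Ax [Ax]. Lemma 3 is the standard Goursat argument, as in Kolchin [Ko] and Ribet [Ri].

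The new part is §4, which replaces all the remaining machinery. It rests on Lemma 4: if $P$ has degree at most one in each variable, and monodromy multiplies
$$P(\tau_1,\tau_2)^{12}\Delta(\tau_1)\Delta(\tau_2)$$
by constants, then this function vanishes. Otherwise the residues of its logarithmic derivative could not sum to zero. This one lemma handles both alternatives in Goursat's lemma, and the equation $P=0$ is itself the modular relation. It is the analogue of the residue computation that ends Ax's proof for the exponential function.

As a result, we never form a Galois group or the Zariski closure of a monodromy group. We need no theory of regular singular connections, no theorem of the fixed part, and no embedding theorem for differential fields. No earlier transcendence result is assumed, not even Mahler's theorem [Ma] for $n=1$. Part of §4 reproves the known fact that non-isotrivial families of elliptic curves with isomorphic monodromy are isogenous (cf. [De, §4.4]).

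### Facts used

Besides (1), we use these textbook facts [La, Chapters 3–5], where $q=e^{2\pi i\tau}$.

* The map $j$ is onto, its fibres are the $\mathrm{SL}_2(\mathbb Z)$-orbits, and it is a covering over $\mathbb C\setminus\{0,1728\}$. Also $j=q^{-1}+744+\cdots$.
* The function $\Delta=q-24q^2+\cdots$ is a modular form of weight $12$ with no zeros in $\mathbb H$.
* If $a,b,c,d$ are integers with greatest common divisor $1$ and $N=ad-bc>0$, then $\Phi_N\big(j(\tau),j(\frac{a\tau+b}{c\tau+d})\big)=0$.

We also use three facts about $\mathfrak{sl}_2$ over an algebraically closed field of characteristic $0$. It is simple. Its automorphisms are conjugations by elements of $\mathrm{GL}_2$. Each proper subalgebra has a common eigenvector, since it has dimension at most $2$ and is therefore solvable.

## 2. The equation in matrix form

We recall the classical linearisation of the Schwarzian equation. Put
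$$A(y)=\begin{pmatrix}0&1\\-R(y)/2&0\end{pmatrix},\qquad 
W(z,s,y'')=\begin{pmatrix}s&0\\ y''/(2s^3)&1/s\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$
Then $\det W=1$, and the first row of $W$ is $s\,(1,z)$.

**Lemma 1.** *Let $D$ be a derivation with $Dy=y'Dz$, $Dy'=y''Dz$ and $Dy''=y'''Dz$. Suppose that (1) holds and that $s^2=y'\neq0$. Then $W=W(z,s,y'')$ satisfies $DW=A(y)\,W\,Dy$.*

*Proof.* The rows of $W$ are $\varphi=s(1,z)$ and $\psi=\frac{y''}{2s^3}(1,z)+\frac1s(0,1)$. Using $Ds=\frac{y''}{2s}Dz$ and $Dy=s^2Dz$, we find $D\varphi=\psi\,Dy$ and
$$D\psi=\frac1{2s}\Big(\frac{y'''}{y'}-\frac32\Big(\frac{y''}{y'}\Big)^2\Big)(1,z)\,Dz=-\frac{R(y)}2\,\varphi\,Dy.\qquad\square$$

## 3. Reduction to a Lie algebra

Assume the hypotheses of the Theorem. The derivations extend to the algebraic closure of $K$, and enlarging the constant field cannot increase the transcendence degree in question. So we may assume that $K$, and hence $C$, is algebraically closed.

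Since $y_k\notin C$, we have $y_k'\ne0$. Choose square roots and put
$$L=C\big(z_k,y_k,\sqrt{y_k'},y_k'':1\le k\le n\big),\qquad Z_k=W\big(z_k,\sqrt{y_k'},y_k''\big)\in \mathrm{SL}_2(L).$$
Let $\mathcal D$ be the $L$-vector space of $C$-derivations of $L$. Its dimension is $\operatorname{trdeg}_CL$, the number we have to bound.

Define matrices of $1$-forms, with entries in $\Omega_{L/C}$, by
$$\omega_k=Z_k^{-1}\big(A(y_k)Z_k\,dy_k-dZ_k\big). \tag{2}$$
They have trace zero because $\operatorname{tr}A=0$ and $\det Z_k=1$. Evaluating them on derivations gives an $L$-linear map
$$\omega=(\omega_1,\dots,\omega_n):\mathcal D\to\mathfrak{sl}_2(L)^n .$$
For $\xi,\eta\in\mathcal D$, acting on matrices entrywise, it satisfies the Maurer–Cartan identity
$$\omega([\xi,\eta])=\xi\,\omega(\eta)-\eta\,\omega(\xi)-[\omega(\xi),\omega(\eta)]. \tag{3}$$
To see this, consider the operators $\nabla_\xi=\xi-A(y_k)\,\xi(y_k)$ on $L^2$. Since $A(y_k)$ is a function of $y_k$ alone, $[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]}$. The conjugate operators $Z_k^{-1}\nabla_\xi Z_k=\xi-\omega_k(\xi)$ satisfy the same relation, which expands to (3).

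**Lemma 2.** *The image of $\omega$ is the $L$-span of a Lie subalgebra $\mathfrak h\subset\mathfrak{sl}_2(C)^n$, and*
$$\operatorname{trdeg}_CL\ \ge\ \dim_C\mathfrak h+\operatorname{rank}(D_\nu z_k).$$

*Proof.* Each $D_\nu$ restricts to a $C$-derivation $L\to K$, that is, to an element of $K\otimes_L\mathcal D$. By Lemma 1 this element is killed by the $K$-linear extension of $\omega$, so it lies in $K\otimes_L\ker\omega$. This has two consequences:

1. $\dim_L\ker\omega\ge\operatorname{rank}(D_\nu z_k)$.
2. An element of $L$ killed by every $\xi\in\ker\omega$ lies in $C$.

Let $E\subset\mathfrak{sl}_2(L)^n=L^{3n}$ be the image of $\omega$. For $\xi\in\ker\omega$, identity (3) reads $\xi\,\omega(\eta)=\omega([\xi,\eta])$. Hence $\xi E\subset E$.

Let $b$ be a vector in the reduced echelon basis of $E$. Its pivot coordinates are $0$ or $1$. For $\xi\in\ker\omega$, the vector $\xi b\in E$ therefore has all pivot coordinates zero, so $\xi b=0$. By consequence 2, $b$ has entries in $C$. Thus $E$ is spanned by $\mathfrak h=E\cap\mathfrak{sl}_2(C)^n$, and $\dim_LE=\dim_C\mathfrak h$. The inequality now follows from consequence 1 and rank–nullity.

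Finally, if $\omega(\xi)$ and $\omega(\eta)$ lie in $\mathfrak h$, they are constant, and (3) gives $[\omega(\xi),\omega(\eta)]=-\omega([\xi,\eta])\in E$. So $\mathfrak h$ is a subalgebra. $\square$

It remains to prove that $\mathfrak h=\mathfrak{sl}_2(C)^n$.

**Lemma 3.** *If $\mathfrak h\ne\mathfrak{sl}_2(C)^n$, then after renumbering one of the following holds:*

**(a)** *$\omega_1e=\theta e$ for some nonzero $e\in C^2$ and some $1$-form $\theta$;*

**(b)** *$\omega_2M=M\omega_1$ for some $M\in\mathrm{GL}_2(C)$.*

*Proof.* Let $p_k:\mathfrak h\to\mathfrak{sl}_2(C)$ be the projections. If some $p_k$ is not onto, its image has a common eigenvector. Since $\mathfrak h$ spans the image of $\omega$, this gives (a).

Suppose all $p_k$ are onto. For $k\ne l$, the ideal $p_k(\ker p_l)$ is $0$ or $\mathfrak{sl}_2$. If it is $0$, then $p_k$ is $p_l$ followed by an automorphism of $\mathfrak{sl}_2$, which gives (b).

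Otherwise $p_k(\ker p_l)=\mathfrak{sl}_2$ for all $k\neq l$. Fix $k$, and bracket $\mathfrak h$ successively with the ideals $\ker p_l$ for $l\ne k$. The result lies in each of these ideals. It maps onto $\mathfrak{sl}_2$ under $p_k$, because $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$. So $\mathfrak h$ contains the $k$-th factor for every $k$, contrary to hypothesis. $\square$

## 4. The residue argument

We show that (a) is impossible and that (b) forces $\Phi_N(y_1,y_2)=0$ for some $N$. This will prove the Theorem. The field $K$ and its derivations play no further role.

### Passing to $\mathbb C$

Write $L$ as the function field of a smooth irreducible affine variety $X$ over $C$. Shrink $X$ so that the $y_k$ and $Z_k$ are regular and the $y_k$ omit the values $0$ and $1728$.

These data, together with the identity (a) or (b), involve finitely many elements of $C$. They are therefore defined over the algebraic closure $C_0$ of a finitely generated subfield of $C$, and $C_0$ embeds in $\mathbb C$. Extending an algebraically closed ground field does not affect smoothness, irreducibility, or whether a given function or form is zero. So we may assume $C=\mathbb C$, with the $y_k$ still nonconstant and $\Phi_N(y_k,y_l)\neq0$ for $k\neq l$.

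### Monodromy

On the universal cover $\widetilde X$ of $X(\mathbb C)$, choose holomorphic functions $\tau_k:\widetilde X\to\mathbb H$ and $s_k:\widetilde X\to\mathbb C^\times$ with
$$j(\tau_k)=y_k,\qquad s_k^2=j'(\tau_k).$$
Put $T_k=W(\tau_k,s_k,j''(\tau_k))$. By Lemma 1, $dT_k=A(y_k)T_k\,dy_k$.

A deck transformation $\gamma$ carries $\tau_k$ to another lift of $y_k$. So $\gamma^*\tau_k=\frac{a\tau_k+b}{c\tau_k+d}$ for some matrix in $\mathrm{SL}_2(\mathbb Z)$. Since $j'$ has weight $2$, we can choose the sign of this matrix so that $\gamma^*s_k=(c\tau_k+d)s_k$. In particular, $\Delta(\tau_k)/s_k^{12}$ is invariant under deck transformations.

The first row $s_k(1,\tau_k)$ of $T_k$ is multiplied on the right by
$$\rho_k(\gamma)=\begin{pmatrix}d&b\\c&a\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).$$
So is the second row, which is the differential of the first divided by $dy_k$. Setting $g_k=Z_k^{-1}T_k$ and using (2), we obtain
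$$\gamma^*T_k=T_k\,\rho_k(\gamma),\qquad \gamma^*g_k=g_k\,\rho_k(\gamma),\qquad dg_k=\omega_k\,g_k. \tag{4}$$

Call a holomorphic function on $\widetilde X$ *multiplicative* if each deck transformation multiplies it by a nonzero constant.

**Lemma 4.** *Let $P$ be a complex polynomial in two variables, of degree at most $1$ in each. Let $k,l$ be indices, possibly equal. If $s_ks_lP(\tau_k,\tau_l)$ is multiplicative, then $P(\tau_k,\tau_l)=0$ identically.*

*Proof.* Suppose not. Then
$$f=P(\tau_k,\tau_l)^{12}\,\Delta(\tau_k)\,\Delta(\tau_l)$$
is not identically zero. It is multiplicative, being $(s_ks_lP(\tau_k,\tau_l))^{12}$ times an invariant function.

Choose a point of $X$ over which $f\ne0$, and an irreducible algebraic curve in $X$ through this point on which $y_k$ is nonconstant. Pull everything back to the normalisation of this curve, and let $Y$ be its smooth compactification. Then $y_k$ and $y_l$ are meromorphic functions on $Y$. Away from finitely many points, $f$ is a nonzero multivalued holomorphic function whose branches are proportional, so $df/f$ is single-valued.

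Fix any $p\in Y$ and a local coordinate $t$ centred at $p$. All estimates below are for $t\to0$ with $0\le\arg t\le2\pi$.

*Claim.* Let $(y,\tau)$ be $(y_k,\tau_k)$ or $(y_l,\tau_l)$. The functions $\tau^\mu\Delta(\tau)$, for $0\le\mu\le12$, are bounded. They tend to $0$ if $y$ has a pole at $p$.

Since $\Delta$ has weight $12$, the span of these thirteen functions does not change when $\tau$ is replaced by an $\mathrm{SL}_2(\mathbb Z)$-translate. So we may prove the claim for any one lift $\tau$ of $y$ near $p$.

* Suppose $y(p)$ is finite, say $y(p)=j(\tau_0)$. Near $\tau_0$, the function $j-j(\tau_0)$ is a power of a local coordinate. Extracting the corresponding root of $y-y(p)$ gives a lift with $\tau\to\tau_0$.
* Suppose $y(p)=\infty$. Since $1/j=q+O(q^2)$ is invertible near $q=0$, there is a lift for which $e^{2\pi i\tau}$ is holomorphic in $t$ and vanishes at $t=0$. Then $\tau=O(\log(1/|t|))$ and $\Delta(\tau)=O(|t|)$.

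This proves the claim.

The function $f$ is a linear combination of the products $\tau_k^\mu\Delta(\tau_k)\cdot\tau_l^\nu\Delta(\tau_l)$ with $0\le\mu,\nu\le12$. So $f$ is bounded, and $f\to0$ if $p$ is a pole of $y_k$.

Going once round $p$ multiplies $f$ by a constant $e^{2\pi i\beta}$, so $f=t^\beta h(t)$ with $h$ single-valued. Since $f$ is bounded and $|t^\beta|$ is comparable to $|t|^{\operatorname{Re}\beta}$, the function $h$ is meromorphic at $0$. After changing $\beta$ by an integer, $h$ is holomorphic with $h(0)\ne0$. Hence $df/f$ is meromorphic at $p$, with residue $\beta$. Boundedness of $f$ gives $\operatorname{Re}\beta\ge0$, and $\operatorname{Re}\beta>0$ if $p$ is a pole of $y_k$.

The nonconstant function $y_k$ has a pole on $Y$. So the sum of the residues of $df/f$ has positive real part, contradicting the residue theorem. $\square$

### Case (a) is impossible

By (4), the nowhere vanishing vector $w=g_1^{-1}e$ satisfies
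$$dw=-g_1^{-1}\omega_1e=-\theta w.$$
Hence $w$ spans a constant line $\mathbb Cv$, where $v=(v_1,v_2)^{\mathsf T}\ne0$. Since $\gamma^*w=\rho_1(\gamma)^{-1}w$, the vector $v$ is an eigenvector of every $\rho_1(\gamma)$.

By (4), the first entry $s_1(v_1+v_2\tau_1)$ of $T_1v$ is therefore multiplicative. Lemma 4, applied to its square with $k=l=1$, gives $v_1+v_2\tau_1=0$. This is impossible, because $\tau_1$ is nonconstant.

### Case (b) gives a modular relation

By (4), the invertible matrix $B=g_2^{-1}Mg_1$ satisfies
$$dB=g_2^{-1}(M\omega_1-\omega_2M)g_1=0.$$
So $B$ is constant, and applying $\gamma^*$ gives
$$\rho_2(\gamma)B=B\rho_1(\gamma)\quad\text{for all }\gamma. \tag{5}$$
This is a homogeneous linear system for the entries of $B$, with integer coefficients. It has a nonzero complex solution, so it has a nonzero integer solution
$$B'=\begin{pmatrix}a&-b\\-c&d\end{pmatrix},\qquad \gcd(a,b,c,d)=1 .$$
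By (4) and (5), the matrix $T_2B'T_1^{-1}$ is invariant under deck transformations. Its upper right entry is
$$s_1s_2\,(1,\tau_2)\,B'\begin{pmatrix}-\tau_1\\1\end{pmatrix}=s_1s_2\big(\tau_2(c\tau_1+d)-(a\tau_1+b)\big).$$
By Lemma 4 this entry vanishes. As $\tau_1$ is not real and $B'\ne0$, it follows that $(c,d)\ne(0,0)$ and
$$\tau_2=\frac{a\tau_1+b}{c\tau_1+d}.$$
Both $\tau_1$ and $\tau_2$ take values in $\mathbb H$, so $N=ad-bc>0$. Hence $\Phi_N(y_1,y_2)=0$, contrary to hypothesis.

Thus $\mathfrak h=\mathfrak{sl}_2(C)^n$, and Lemma 2 proves the Theorem. $\blacksquare$

## 5. The geometric forms

For $r\in\{0,2\}$, let $\Gamma_r\subset J_r\mathbb H^n\times J_r\mathbb C^n$ be the graph of the map induced by $j$ on $r$-jets. Thus $\Gamma_0$ is the graph of $j:\mathbb H^n\to\mathbb C^n$. For $r=2$, the map is given in each factor by
$$(z,u,v)\longmapsto\big(j(z),\ j'(z)u,\ j''(z)u^2+j'(z)v\big). \tag{6}$$
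As in [PT], an *algebraic subvariety* of $J_r\mathbb H^n\times J_r\mathbb C^n$ is an irreducible analytic component of the intersection of this domain with an algebraic variety. A *weakly special subvariety* of $\mathbb C^n=Y(1)^n$ is an irreducible component of a locus defined by equations of the forms $x_k=\text{constant}$ and $\Phi_N(x_k,x_l)=0$.

**Corollary** ([PT, Theorems 1.1 and 1.2]). *Let $V$ be an algebraic subvariety of $J_r\mathbb H^n\times J_r\mathbb C^n$. Let $U$ be an irreducible component of $V\cap\Gamma_r$ whose projection to $Y(1)^n$ lies in no proper weakly special subvariety. If $r=2$, assume also that none of the coordinates $u_k$ vanishes identically on $U$. Then*
$$\dim V=\dim U+(r+1)n.$$

*Proof.* The graph $\Gamma_r$ is cut out by $(r+1)n$ holomorphic equations, so $\dim U\ge\dim V-(r+1)n$.

For the reverse inequality, let $K$ be the field of meromorphic functions on a coordinate ball in the smooth locus of $U$, with the partial derivatives $D_\nu$. Let $F\subset K$ be generated over $\mathbb C$ by the ambient coordinates. Then $\dim V\ge\operatorname{trdeg}_{\mathbb C}F$. Put
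$$F_0=\mathbb C\big(z_k,j(z_k),j'(z_k),j''(z_k):1\le k\le n\big),\qquad \kappa=\operatorname{rank}(D_\nu z_k).$$
Since $U$ is irreducible, the hypothesis on its projection shows that no $j(z_k)$ is constant on the ball and that no two of them satisfy a modular relation there. The Theorem gives $\operatorname{trdeg}_{\mathbb C}F_0\ge3n+\kappa$.

If $r=0$, then $\kappa=\dim U$, and $F_0$ is generated over $F$ by $2n$ elements. Hence $\dim V\ge n+\dim U$.

If $r=2$, then $F\supset F_0$, by (6) and the assumption $u_k\ne0$. Let $t_1,\dots,t_\delta$ be a transcendence basis of $F$ over $F_0$. On the ball, the differential of every element of $F$ lies in the $K$-span of the $dz_k$ and the $dt_\mu$. Hence $\dim U\le\kappa+\delta$, and
$$\dim V\ \ge\ \operatorname{trdeg}_{\mathbb C}F_0+\delta\ \ge\ 3n+\kappa+\delta\ \ge\ 3n+\dim U.\qquad\square$$

## References

[An] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992), 1–24.

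[Ax] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.

[BCFN] D. Blázquez-Sanz, G. Casale, J. Freitag and J. Nagloo, *A differential approach to Ax–Schanuel, I*, arXiv:2102.03384.

[BNS] G. Binyamini, D. Novikov and F. M. Saettone, *Ax–Schanuel for the Drinfeld $j$-function*, arXiv:2609.37595.

[BT] B. Bakker and J. Tsimerman, *Functional transcendence of periods and the geometric André–Grothendieck period conjecture*, arXiv:2208.05182.

[Ch] K. C. T. Chiu, *Ax–Schanuel with derivatives for mixed period mappings*, arXiv:2110.03489.

[De] P. Deligne, *Théorie de Hodge, II*, Publ. Math. IHÉS 40 (1971), 5–57.

[Ko] E. R. Kolchin, *Algebraic groups and algebraic dependence*, Amer. J. Math. 90 (1968), 1151–1164.

[La] S. Lang, *Elliptic Functions*, 2nd ed., Springer, 1987.

[Ma] K. Mahler, *On algebraic differential equations satisfied by automorphic functions*, J. Austral. Math. Soc. 10 (1969), 445–450.

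[MPT] N. Mok, J. Pila and J. Tsimerman, *Ax–Schanuel for Shimura varieties*, Ann. of Math. 189 (2019), 945–978.

[Pi] J. Pila, *Modular Ax–Lindemann–Weierstrass with derivatives*, Notre Dame J. Formal Logic 54 (2013), 553–565.

[PT] J. Pila and J. Tsimerman, *Ax–Schanuel for the $j$-function*, Duke Math. J. 165 (2016), 2587–2605; arXiv:1412.8255.

[Ri] K. Ribet, *Galois action on division points of abelian varieties with real multiplications*, Amer. J. Math. 98 (1976), 751–804.
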